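\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Breathing modes of polarons in Bose-Bose mixtures up to the miscibility threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonically trapped impurities in a homogeneous one-dimensional Bose-Bose mixture, described by three coupled Gross-Pitaevskii equations. Without a variational ansatz or the Thomas-Fermi approximation, we prove that at weak impurity-boson coupling the breathing spectrum is asymptotically a single Lorentzian, and we give its position and width explicitly. The result holds for arbitrary masses, and its error bound is uniform in the miscibility parameter $\Delta>1$. Near $\Delta=1$ even very weak impurities polarize the mixture by a finite amount, so perturbation theory around the undisturbed mixture fails at leading order. We determine this polarization from an algebraic equation. The breathing frequency, previously predicted to diverge at the threshold, stays finite. In a Thomas-Fermi bath the damping is non-monotonic in $\Delta$: it grows as the spin mode softens, and then collapses when the impurities expel one species.
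\end{abstract}

\maketitle

\section{Introduction}

An impurity in a Bose-Einstein condensate (BEC) deforms its surroundings and forms a Bose polaron \cite{Hu,Jor}. If the impurity has its own trap, its width oscillates after a change of that trap. This breathing mode has been observed in a one-dimensional (1D) gas \cite{Cat}, and its frequency and damping carry information about the bath.

For a single BEC, Johnson \emph{et al.}~\cite{THJ} described the mode with a Gaussian ansatz coupled to phonons, and extracted frequencies by fitting the resulting trajectories. Further analytical and numerical studies are found in Refs.~\cite{Peo,Sar,Pyzh}. Golden-rule decay rates of a trapped atom in an undisturbed condensate were derived in Refs.~\cite{Dal,Lena}.

A two-component bath \cite{Com,Big} has a density and a spin branch. The latter softens when the miscibility parameter $\Delta=g_1g_2/g_{12}^2$ approaches 1. Fr\"ohlich-type theories in three dimensions find a divergent polaron mass at this point \cite{LT}, but little change in the energy of a strongly self-trapped state \cite{Liu}. Spin order induced by an impurity was studied in Ref.~\cite{Mis}.

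The breathing mode in a mixture was treated by Boudjem\^aa, Guebli, Sekmane and Khlifa-Karfa \cite{BGSK}. They combined the Thomas-Fermi (TF) approximation with a Gaussian ansatz, and found a frequency that diverges as $\Delta\to1$. They observed damping numerically, attributed it to the upper phonon branch, and suggested that the lower branch may cause an instability. To our knowledge, no controlled expression for the frequency or damping near the threshold is available. The difficulty is that the spin healing length diverges there. The TF approximation then fails, and so does an expansion around the undisturbed densities.

The aim of this paper is to solve this problem for a homogeneous mixture. Our main result, Eqs.~(\ref{main}) and (\ref{lor}), gives the frequency, the damping rate and the line shape at weak coupling, with an error that is uniform on the whole range $\Delta>1$. It involves the densities at the position of the impurities, which are given non-perturbatively by Eq.~(\ref{ystar}). We also show that, at any coupling, the ground state has no oscillatory instability and the root-mean-square breathing frequency stays bounded as $\Delta\to1$.

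The paper is organized as follows. Section~\ref{form} introduces the model and the breathing spectrum. Section~\ref{eq} deals with the equilibrium densities. The breathing mode is derived and discussed in Sec.~\ref{bm}. Section~\ref{dyn} treats the time evolution of the width, and Sec.~\ref{con} concludes.

\section{Formalism}\label{form}

\subsection{Coupled Gross-Pitaevskii equations}

We use the Gross-Pitaevskii (GP) model of Ref.~\cite{BGSK}, with $N_I$ impurities of mass $m_I$ in a trap of frequency $\omega_I$. Lengths are measured in $l_I=\sqrt{\hbar/m_I\omega_I}$, times in $1/\omega_I$, masses in $m_I$, densities in $N_I/l_I$, and coupling constants in $\hbar\omega_Il_I/N_I$. Then
\begin{align}
i\dot\Phi_j&=\Big(-\frac{\partial_x^2}{2m_j}+g_j|\Phi_j|^2+g_{12}|\Phi_{3-j}|^2+\lambda_j|\Phi_I|^2\Big)\Phi_j,\qquad j=1,2,\\
i\dot\Phi_I&=\Big(H+\sum_j\lambda_j|\Phi_j|^2\Big)\Phi_I,\qquad H=\tfrac12(-\partial_x^2+x^2),
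\end{align}
with $\int|\Phi_I|^2=1$. Here $\lambda_j=N_Ig_{Ij}/\hbar\omega_Il_I$, where $g_{Ij}$ is the impurity-boson coupling. Far from the impurities the densities tend to $\bar n_j>0$. We write
\[
G=\begin{pmatrix}g_1&g_{12}\\ g_{12}&g_2\end{pmatrix},\qquad g_{12}=\theta\sqrt{g_1g_2},\qquad 0\le\theta=\Delta^{-1/2}<1,\qquad \lambda_j=\epsilon\alpha_j .
\]
The positive numbers $m_j,g_j,\bar n_j$ and the nonzero numbers $\alpha_j$ are fixed. Unless stated otherwise, $\epsilon>0$ is sufficiently small. \emph{This smallness condition, the constants $C,c_0>0$, and the constants implied by $\lesssim$ and $O(\cdot)$ are all independent of $\Delta$.}

A ground state consists of functions $u_j,\psi\geq0$, with $u_j-\sqrt{\bar n_j}\in H^1(\mathbb R)$ and $\|\psi\|_2=1$, that minimize
\begin{equation}\label{E}
E=E_B+\langle\psi,H\psi\rangle+\int\rho\,\lambda\cdot\delta n\,dx,\qquad
E_B=\int\Big(\sum_j\frac{u_j'^2}{2m_j}+\frac q2\Big)dx .
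\end{equation}
Here $n_j=u_j^2$, $\rho=\psi^2$, $\delta n=n-\bar n$, $W=G\,\delta n$ and $q=\delta n\cdot W$. The stationary equations are $L_ju_j=0$ and $L_I\psi=0$, where
\begin{equation}\label{stat}
L_j=-\frac{\partial_x^2}{2m_j}+W_j+\lambda_j\rho,\qquad L_I=H+\lambda\cdot n-\mu_I .
\end{equation}
By uniqueness for these ordinary differential equations, $u_j$ and $\psi$ are strictly positive. All results below hold for every ground state. We shall use the matrices
\[
m={\rm diag}(m_j),\qquad a(x)={\rm diag}\big(2\sqrt{m_j}\,u_j(x)\big),\qquad K(x)=a\,G\,a ,
\]
with subscripts $0$ and $\infty$ for their values at the origin and at infinity.

\subsection{Bogoliubov-de Gennes equations}

We add fluctuations $f+ip$, with $f=(f_1,f_2,f_I)$ and $p$ real, to $(u_1,u_2,\psi)$. Number conservation gives $f_I\perp\psi$, and the part of $p_I$ along $\psi$ is a global phase. We therefore work in $L^2\oplus L^2\oplus\psi^\perp$, with projections onto $\psi^\perp$ understood. The Bogoliubov-de Gennes (BdG) equations are
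\begin{equation}
\dot f=L_-p,\qquad \dot p=-L_+f,\qquad L_-={\rm diag}(L_1,L_2,L_I),\qquad L_+=L_-+B .
\end{equation}
The bounded operator $B$ has entries $B_{jk}=2u_jG_{jk}u_k$, $B_{jI}=B_{Ij}=2\lambda_ju_j\psi$ and $B_{II}=0$.

Each entry of $L_-$ annihilates a positive function, so $L_-\ge0$. Also $L_+\geq0$, because it is half the Hessian of $E$ at a minimum. Hence $A=L_-^{1/2}L_+L_-^{1/2}$, defined as a quadratic form on the domain of $L_-$, is self-adjoint and non-negative. The BdG frequencies form the spectrum of $\sqrt A$. They are real at any coupling, so neither branch causes an oscillatory instability.

Let $F=(0,0,(x^2-\langle x^2\rangle)\psi)$, where $\langle x^2\rangle=\int x^2\rho$, and let $\xi=L_-^{1/2}F$. The \emph{breathing spectrum} $dS(\nu)$ is the spectral measure of $\sqrt A$ in the vector $\xi$:
\begin{equation}\label{R}
R(\omega)=\langle\xi,(A-\omega^2)^{-1}\xi\rangle=\int_0^\infty\frac{dS(\nu)}{\nu^2-\omega^2}.
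\end{equation}
A sudden change $\omega_I^2\to(1+s)\omega_I^2$ adds the force $-sF/2$ to $\dot p$. With $f=L_-^{1/2}\zeta$ we get $\ddot\zeta+A\zeta=-s\xi/2$. To first order in $s$, the squared width $\sigma^2=\int x^2|\Phi_I|^2$ therefore obeys
\begin{equation}\label{width}
\sigma^2(t)-\sigma^2(0)=2\langle\xi,\zeta\rangle=-s\int\frac{1-\cos\nu t}{\nu^2}\,dS(\nu).
\end{equation}
Since $B_{II}=0$, we have the sum rules
\begin{equation}\label{sum}
\int dS=\langle F,L_-F\rangle=2\langle x^2\rangle,\qquad \int\nu^2dS=\langle F,L_-^3F\rangle .
\end{equation}

\section{Equilibrium densities}\label{eq}

\subsection{Bounds uniform in the miscibility parameter}\label{bounds}

The deformation of the mixture is not small near the threshold, but it is always slowly varying. We show that
\begin{gather}
n_j\lesssim1,\qquad n_1+n_2\gtrsim1,\qquad \int(|u'|^2+q)\lesssim\epsilon,\label{b1}\\
\int(|W|+|u''|)\lesssim\epsilon,\label{b2}\\
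|u_j'|\lesssim\epsilon u_j,\qquad q\lesssim\epsilon^2 .\label{b3}
\end{gather}

\emph{Derivation of Eq.~(\ref{b1}).} Put $\mathcal N=\sqrt{g_1}n_1+\sqrt{g_2}n_2$ and $y_0=(\sqrt{g_1}\delta n_1-\sqrt{g_2}\delta n_2)/2$. Then
\begin{equation}\label{q}
\frac q2=\frac{1+\theta}4(\mathcal N-\bar{\mathcal N})^2+(1-\theta)y_0^2 .
\end{equation}
The kinetic term controls $|\partial_x\sqrt{\mathcal N}|^2$. So, for every $x$,
\[
E_B\gtrsim\int|\partial_x\sqrt{\mathcal N}|\,|\mathcal N-\bar{\mathcal N}|\gtrsim\Big(\sqrt{\mathcal N(x)}-\sqrt{\bar{\mathcal N}}\Big)^2\Big(\sqrt{\mathcal N(x)}+2\sqrt{\bar{\mathcal N}}\Big).
\]
Let $\varphi_n$ be the eigenfunctions of $H$. The undisturbed state $(\sqrt{\bar n},\varphi_0)$ has $E=1/2$. Any state with $E\le1/2$ satisfies $E_B+\langle\psi,H\psi\rangle-1/2\lesssim\epsilon(1+\sup\mathcal N)$. The lower bound on $E_B$ grows like $\mathcal N^{3/2}$, so $\sup\mathcal N\lesssim1$. It follows that $E_B\lesssim\epsilon$ and $\mathcal N-\bar{\mathcal N}=O(\epsilon^{1/2})$, which gives Eq.~(\ref{b1}).

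The bound on $\sup\mathcal N$ holds for any fixed $\epsilon$, small or not, with a constant that depends on $\epsilon$ but not on $\Delta$. This has two consequences at arbitrary coupling.

First, for each $\Delta>1$ minimizing sequences are bounded in $H^1$ and in the oscillator energy. A ground state then exists by weak lower semicontinuity.

Second, the potential $\lambda\cdot n$ in $L_I$ is bounded uniformly in $\Delta$. By the comparison principle and Eq.~(\ref{stat}), $\psi$, $\psi'$ and $\psi''$ obey uniform Gaussian bounds. The uncertainty principle bounds $\langle x^2\rangle$ from below. Since $L_I(x^2\psi)=-\psi-2x\psi'$, Eq.~(\ref{sum}) shows that \emph{the mean-square breathing frequency $\int\nu^2dS/\int dS$ stays bounded as $\Delta\to1$, at any coupling.}

\emph{Derivation of Eq.~(\ref{b2}).} Equation~(\ref{stat}) gives
\begin{equation}\label{n2}
n_j''=a_j^2(W_j+\lambda_j\rho)+2u_j'^2 .
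\end{equation}
Let $e_\pm$ be orthonormal eigenvectors of $K_\infty$, with eigenvalues $\kappa_+^2\ge\kappa_-^2$. We have $\kappa_+\gtrsim1$, and $e_+$ can be chosen with non-negative entries. Put $d=a_\infty^{-1}\delta n$, so that $a_\infty W=K_\infty d$ and $q=\kappa_+^2d_+^2+\kappa_-^2d_-^2$. Then
\[
d''=DK_\infty d+r,\qquad D={\rm diag}(n_j/\bar n_j)=1+O(|d|),\qquad \|r\|_1\lesssim\epsilon .
\]
Because $|D-1|\,\kappa_-^2|d_-|\lesssim\kappa_-^2|d|^2\le q$, the two components obey
\begin{equation}\label{dpm}
d_+''=D_{++}\kappa_+^2d_++O(q+|r|),\qquad d_-''=\kappa_-^2d_-+O(|d_+|+q+|r|).
\end{equation}
By Eq.~(\ref{b1}), $\|d_+\|_\infty^2\le\|d_+\|_2\|d_+'\|_2\lesssim\epsilon$. Hence $e_+\cdot a_\infty^{-1}n=e_+\cdot a_\infty^{-1}\bar n+d_+\gtrsim1$. As $n$ is bounded, this implies $D_{++}=\sum_je_{+,j}^2n_j/\bar n_j\gtrsim1$.

If $v\in H^2$ solves $v''=\beta v+r$ with $\beta\ge0$, then $\int\beta|v|\le\|r\|_1$. To see this, multiply by $v/\sqrt{v^2+\delta^2}$, integrate, and let $\delta\to0$. Applying this to the two equations (\ref{dpm}) in turn gives $\|d_+\|_1\lesssim\epsilon$ and $\kappa_-^2\|d_-\|_1\lesssim\epsilon$. Thus $\|W\|_1\lesssim\epsilon$, and the bound on $u''$ follows from Eq.~(\ref{stat}).

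\emph{Derivation of Eq.~(\ref{b3}).} We have $(u_j'/u_j)'\le2m_j|W_j+\lambda_j\rho|$, and $u_j'/u_j$ vanishes at both infinities. Integrating from each side gives the first bound. The second follows from the identity $\partial_x(\sum_ju_j'^2/2m_j-q/2)=\rho\,\lambda\cdot n'$, whose right side has integral norm $O(\epsilon^2)$.

\subsection{Densities at the impurities}

Close to the threshold the mixture deforms at nearly constant $\mathcal N$, as in the theory of magnetic solitons and polarization waves \cite{Qu,Congy}. We define
\[
\hat n_1(y)=\bar n_1+\frac y{\sqrt{g_1}},\qquad \hat n_2(y)=\bar n_2-\frac y{\sqrt{g_2}},\qquad \Lambda(y)=\sum_j\frac1{m_jg_j\hat n_j(y)}
\]
on the interval where both $\hat n_j$ are positive. We also put $\tau=\sqrt{2(1-\theta)}$ and $h=\lambda_1/\sqrt{g_1}-\lambda_2/\sqrt{g_2}$. We claim that
\begin{equation}\label{ystar}
n_j(0)=\hat n_j(y_*)+O\Big(\frac{\epsilon}{\sqrt{\tau+|h|}}\Big),\qquad\text{where}\qquad \tau y_*\sqrt{\Lambda(y_*)}=-h .
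\end{equation}
If $\alpha_1/\sqrt{g_1}\ne\alpha_2/\sqrt{g_2}$, the error is $O(\epsilon^{1/2})$ for all $\Delta>1$.

To derive this, set $w=(\bar{\mathcal N}/\mathcal N)^{1/2}$ and define $y(x)$ by $w^2n=\hat n(y)$. Equations~(\ref{b1})--(\ref{b3}) give $\|\mathcal N-\bar{\mathcal N}\|_\infty\lesssim\epsilon$ and $\|\mathcal N'\|_2^2\le\|\mathcal N-\bar{\mathcal N}\|_\infty\|\mathcal N''\|_1\lesssim\epsilon^2$. Replacing $u$ by $wu$ changes the kinetic energy by
\[
\sum_j\frac1{2m_j}\int\big[u_j^2w'^2-(w^2-1)u_ju_j''\big]=O(\epsilon^2).
\]
Next, $y=y_0+O(|\mathcal N-\bar{\mathcal N}|)$ and $|\mathcal N-\bar{\mathcal N}|+(1-\theta)|y_0|\lesssim|W|$. So Eqs.~(\ref{b2}) and (\ref{q}) give $\int q/2\ge(1-\theta)\int y^2-C\epsilon^2$. Finally, $\int\rho\,\lambda\cdot\delta n=hy(0)+O(\epsilon^2)$, because $|n'|\lesssim\epsilon$. Therefore
\[
E\ge\frac12+hy(0)+\int\Big(\frac{\Lambda y'^2}8+\frac{\tau^2y^2}2\Big)dx-C\epsilon^2 .
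\]
The integrand is at least $\tau\sqrt\Lambda|yy'|/2$, which is the usual domain-wall bound \cite{Mod}. Using it on each half-line gives
\[
E\ge\tfrac12+\mathcal E(y(0))-C\epsilon^2,\qquad \mathcal E(y)=hy+\tau\int_0^yy_1\sqrt{\Lambda(y_1)}\,dy_1 .
\]
From $y\Lambda'\ge-\Lambda$ we get $\mathcal E''\ge\tau\sqrt\Lambda/2$. Also $\mathcal E'$ runs from $-\infty$ to $\infty$. So $y_*$ exists, is unique, and minimizes $\mathcal E$.

For an upper bound take $\psi=\varphi_0$ and $n=\hat n(\tilde y)$, where $\tilde y(0)=y_*$ and $\tilde y'=-2\tau\,{\rm sgn}(x)\,\tilde y/\sqrt{\Lambda(\tilde y)}$. This profile saturates the domain-wall bound, and $|\tilde y'|\lesssim\tau|y_*|\lesssim\epsilon$. Its energy is $1/2+\mathcal E(y_*)+O(\epsilon^2)$. Hence $\mathcal E(y(0))-\mathcal E(y_*)\lesssim\epsilon^2$.

Since $\Lambda\gtrsim1$ and $y$ is bounded, $\mathcal E''\ge c_0(\tau+|\mathcal E'-h|)\ge c_0(\tau+|h|-|\mathcal E'|)$. Integrating from $y_*$ gives $|\mathcal E'(y)|\gtrsim(\tau+|h|)|y-y_*|$. Thus $(\tau+|h|)(y(0)-y_*)^2\lesssim\epsilon^2$, which proves Eq.~(\ref{ystar}).

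In a symmetric mixture $m_j$, $g_j$ and $\bar n_j$ have common values $m$, $g$ and $\bar n$. The solution is then $\hat n_{1,2}=\bar n(1\pm P)$, with
\begin{equation}\label{P}
P=-\frac{\lambda_s}{\sqrt{c_s^2+\lambda_s^2}},\qquad \lambda_{d,s}=\frac{\lambda_1\pm\lambda_2}2,\qquad mc_{d,s}^2=(g\pm g_{12})\bar n .
\end{equation}
The local polarization is of order one once $\Delta-1\lesssim\epsilon^2$, however weak the coupling.

\section{Breathing modes}\label{bm}

Define the response of a uniform mixture that has the \emph{local} densities $n_j(0)$,
\begin{equation}\label{chi}
\chi(k,\omega)=\lambda\cdot\Big[G+{\rm diag}\Big(\frac{k^4-4m_j^2\omega^2}{4m_jn_j(0)k^2}\Big)\Big]^{-1}\lambda ,
\end{equation}
and the complex frequency
\begin{equation}\label{main}
z=\Omega-i\Gamma=2+\int\frac{dk}{2\pi}e^{-k^2/2}\Big[\Big(k^2-\frac{k^4}8\Big)\chi(k,0)-\frac{k^4}8\chi(k,2+i0)\Big].
\end{equation}
Our main result is that, \emph{for all small $\epsilon$ and all $\Delta>1$, one has $|z-2|\lesssim\epsilon^2\lesssim\Gamma$ and}
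\begin{equation}\label{lor}
\int\Big|dS(\nu)-\frac1\pi\frac{\Gamma\,d\nu}{(\nu-\Omega)^2+\Gamma^2}\Big|\lesssim\epsilon^{1/2}.
\end{equation}
The next three subsections prove this statement.

\subsection{Static shift}

The impurities feel the potential $V=\lambda\cdot[n(x)-n(0)]$, and $|V|\lesssim\epsilon^2|x|$ by Eq.~(\ref{b3}). This is a relatively bounded perturbation of $H$, so regular perturbation theory applies \cite{Kato}. Let $E_n$ and $\psi_n$ be the eigenvalues and eigenfunctions of $L_I$, with $\psi_0=\psi$. For $n\le3$ we have $E_n=n+O(\epsilon^2)$ and $\|(1+x^2)(\psi_n-\varphi_n)\|_2\lesssim\epsilon^2$. Moreover,
\begin{equation}\label{E2a}
E_2=2+\int V(\varphi_2^2-\varphi_0^2)+O(\epsilon^4)=2+\int V''w_2+O(\epsilon^4),
\end{equation}
where $w_2$ is the function with Fourier transform $(1-k^2/8)e^{-k^2/4}$.

We write Eq.~(\ref{n2}) as $n''=a_0^2(W+\lambda\varphi_0^2)+r$. The remainder satisfies
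\[
|r|\lesssim\epsilon|x|(|W|+\epsilon\rho)+\epsilon|\rho-\varphi_0^2|+\epsilon^2 .
\]
The bounded function $v=a_0W$ solves $v''=K_0(v+a_0\lambda\varphi_0^2)+a_0Gr$. Let $v^0$ be the bounded solution for $r=0$.

Take a unit eigenvector $e$ of $K_0$ with eigenvalue $\kappa^2\lesssim1$. For any vector $b$, the Cauchy-Schwarz inequality gives $|e\cdot a_0Gb|\le\kappa\sqrt{b\cdot Gb}$. We use this in two ways. With the Green function $e^{-\kappa|x|}/2\kappa$ and Eq.~(\ref{b2}), it gives
\[
|e\cdot(v-v^0)|\lesssim\int e^{-\kappa|x-x'|}|r(x')|\,dx'\lesssim\frac{\epsilon^2}{\kappa}(1+|x|).
\]
It also gives $|e\cdot v|\le\kappa\sqrt q\lesssim\kappa\epsilon$, while $|e\cdot v^0|\lesssim\kappa\epsilon$ directly. Since $\min(\kappa\epsilon,\epsilon^2/\kappa)\le\epsilon^{3/2}$, we obtain $|v-v^0|\lesssim\epsilon^{3/2}(1+|x|)$, however soft the mode is.

Now $V''=a_0\lambda\cdot(v+a_0\lambda\varphi_0^2)+\lambda\cdot r$, and the last term contributes $O(\epsilon^3)$ to Eq.~(\ref{E2a}). With $v^0$ in place of $v$, the first term has Fourier transform $k^2\chi(k,0)e^{-k^2/4}$. Hence
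\begin{equation}\label{E2}
E_2=2+\int\frac{dk}{2\pi}e^{-k^2/2}\Big(k^2-\frac{k^4}8\Big)\chi(k,0)+O(\epsilon^{5/2}).
\end{equation}
The integral is $O(\epsilon^2)$, because $0\le k^2\chi(k,0)\le|a_0\lambda|^2$.

\subsection{Response of the deformed mixture}

Let $\omega=\omega_r+i\eta$, with $\eta>0$ and $|\omega-2|\le\epsilon$. If $(f,p)$ solves
\begin{equation}\label{res}
L_+f-\omega p=F,\qquad L_-p=\omega f,
\end{equation}
then $\zeta=L_-^{1/2}p/\omega$ solves $(A-\omega^2)\zeta=\xi$, and so $R(\omega)=\langle F,f\rangle$. In the variables $X=(2m)^{-1/2}(f_1,f_2,p_1,p_2)$, the bath part of Eq.~(\ref{res}) is governed by the $4\times4$ operator
\begin{equation}\label{op}
-\partial_x^2+Q+U,\qquad Q(x,\omega)=\begin{pmatrix}K(x)&0\\0&0\end{pmatrix}-\omega M,\qquad M=\begin{pmatrix}0&2m\\2m&0\end{pmatrix}.
\end{equation}
Here $U$ is diagonal with entries $2m_j(W_j+\lambda_j\rho)$, so $\|U\|_1\lesssim\epsilon$.

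Near the threshold $K(x)$ changes by an amount of order one, and cannot be treated as a perturbation. We show that the cloud is nevertheless almost reflectionless, using a matrix form of the Liouville-Green method \cite{East}.

The real symmetric matrix $Q_r=Q(x,\omega_r)$ is bounded and has determinant $16\omega_r^4m_1^2m_2^2$. Its quadratic form vanishes on the two-dimensional subspace $f=0$. It therefore has two positive and two negative eigenvalues, all bounded away from zero. The negative ones correspond to the two propagating branches. Let $\Pi(x)$ project on the positive ones. Since $K\ge0$, we have $X^\dagger MX\ge c_0|X|^2$ when $\Pi X=0$. For general $X$ it follows that
\begin{equation}\label{M}
X^\dagger MX\ge c_0|X|^2-C|\Pi X|^2 .
\end{equation}

Define $Z=\sqrt Q$ by the holomorphic functional calculus, with the cut along the positive imaginary axis, $\sqrt1=1$ and $\sqrt{-k^2}=-ik$ for $k>0$. Then $Z$ is a smooth function of $(u,\omega,\theta)$. Sums of two eigenvalues of $Z$ are bounded away from zero. So the equation $ZY+YZ=Z'$ has a unique solution, with $|Y|\lesssim|u'|$ and $|Y'|\lesssim|u''|+|u'|^2$. Every solution of either of the equations $X'=-(Y\pm Z)X$ satisfies
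\begin{equation}\label{LG}
X''=(Q+T)X,\qquad T=Y^2-Y',\qquad \|T\|_1\lesssim\epsilon .
\end{equation}
Let $\mathcal U_\pm(x,x')$ be the propagators of these two first-order equations. The kernel
\[
\mathcal G_a(x,x')=\mathcal U_\pm(x,x')[2Z(x')]^{-1}\qquad\text{for }x\gtrless x'
\]
is continuous, and its derivative jumps by $-1$. It is thus an exact Green function of $-\partial_x^2+Q+T$.

To bound it, let $X'=-(Y+Z)X$ and consider $\mathcal J={\rm Im}(X^\dagger X')+|\Pi X|^2$. We have $Y+Z=\sqrt{Q_r}+O(\eta+|u'|)$. The matrix $\sqrt{Q_r}$ is positive on the range of $\Pi$, and is $-i$ times a positive matrix on its kernel. Hence $\mathcal J$ is comparable to $|X|^2$. Equations~(\ref{M}) and (\ref{LG}) give
\[
\partial_x{\rm Im}(X^\dagger X')\le-c_0\eta|X|^2+C\eta|\Pi X|^2+C|T||X|^2 .
\]
Since $\Pi'$ is off-diagonal with respect to $\Pi$ and is $O(|u'|)$,
\[
\partial_x|\Pi X|^2\le-2c_0|\Pi X|^2+C(\eta+|u'|)|\Pi X||X|\le-c_0|\Pi X|^2+C(\eta^2+|u'|^2)|X|^2 .
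\]
Adding these, and adjusting the constants, yields $\mathcal J'\le[-c_0\eta+C(|T|+|u'|^2)]\mathcal J$. The function $|T|+|u'|^2$ has integral $O(\epsilon)$. Gronwall's inequality and its mirror image then give $|\mathcal G_a(x,x')|\lesssim e^{-c_0\eta|x-x'|}$.

Because $\|U-T\|_1\lesssim\epsilon$, the Born series in $U-T$ converges. It gives a Green function $\mathcal G=\mathcal G_a+O(\epsilon)$ of the operator (\ref{op}), which is bounded on $L^2$ for $\eta>0$.

Finally put $Z_0=\sqrt{Q(0,2)}$ and $\mathcal G_0(x)=e^{-Z_0|x|}(2Z_0)^{-1}$. By Eq.~(\ref{b3}), $|Z(x)-Z_0|+|Y(x)|\lesssim\epsilon(1+|x|)$. Duhamel's formula for the bounded propagators then gives
\begin{equation}\label{G}
|\mathcal G(x,x')|\lesssim1,\qquad |\mathcal G(x,x')-\mathcal G_0(x-x')|\lesssim\epsilon(1+|x|+|x'|)^2,
\end{equation}
uniformly in $\eta$ and $\Delta$.

\subsection{Line shape}

We now use the Feshbach reduction, a standard route to exponential decay laws \cite{Orth,JN}. Eliminating the bath and $p_I$ from Eq.~(\ref{res}) leaves
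\[
(L_I-\omega^2L_I^{-1}-\Sigma)f_I=F_I,\qquad \Sigma(x,x')=2\psi(x)\,[a(x)\lambda]\cdot\mathcal G^{ff}(x,x')[a(x')\lambda]\,\psi(x'),
\]
where $\mathcal G^{ff}$ is the upper left block of $\mathcal G$. Equation~(\ref{G}) gives $\|\Sigma\|\lesssim\epsilon^2$.

The Fourier transform of $\mathcal G_0^{ff}$ is $(k^2+K_0-4m^2\omega^2/k^2)^{-1}$ at $\omega=2+i0$. That of $\varphi_0\varphi_2$ is $-k^2e^{-k^2/4}/\sqrt8$. By Eq.~(\ref{G}),
\begin{equation}\label{S22}
\Sigma_{22}=\langle\psi_2,\Sigma\psi_2\rangle=2\int\frac{dk}{2\pi}\frac{k^4}8e^{-k^2/2}\chi(k,2+i0)+O(\epsilon^3).
\end{equation}
Together with Eq.~(\ref{E2}), this shows that $z=E_2-\Sigma_{22}/2+O(\epsilon^{5/2})$ and $|z-2|\lesssim\epsilon^2$.

Let $-k_\pm^2$ be the negative eigenvalues of $Q(0,2)$, and let $f_\pm$ be the upper halves of its orthonormal eigenvectors. Taking the imaginary part of $\mathcal G_0$ gives
\begin{equation}\label{Gam}
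\Gamma=\frac1{16}\sum_\pm k_\pm^3e^{-k_\pm^2/2}(f_\pm\cdot a_0\lambda)^2 .
\end{equation}
On the negative subspace, $c_0|X|^2\le-X\cdot QX\le C|f||X|$, where $f$ is the upper half of $X$. So the vectors $f_\pm$ span $\mathbb R^2$ with uniform bounds. Hence $\Gamma\gtrsim|a_0\lambda|^2\gtrsim\epsilon^2$, by Eq.~(\ref{b1}).

On the complement of $\psi$ and $\psi_2$, the operator $L_I-\omega^2L_I^{-1}$ has a bounded inverse. Also $F_I=\psi_2/\sqrt2+O(\epsilon^2)$ in $L^2$. The Schur complement formula gives
\[
R(\omega)=\frac{1/2+O(\epsilon^2)}{E_2-\omega^2/E_2-\Sigma_{22}+O(\epsilon^4)}+O(\epsilon^4).
\]
Since $|z-\omega|\ge\Gamma\gtrsim\epsilon^2$, the denominator equals $2(z-\omega)+O(\epsilon^{5/2}+|z-\omega|^2)$ and does not vanish. Thus
\[
R(\omega)=\frac1{4(z-\omega)}+O\Big(1+\frac{\epsilon^{5/2}}{|z-\omega|^2}\Big).
\]
By Stieltjes inversion, $dS$ has the density $(2\nu/\pi)\,{\rm Im}\,R(\nu+i0)$ on $|\nu-2|<\epsilon$. Its integrated deviation from the Lorentzian on this interval is $O(\epsilon+\epsilon^{5/2}/\Gamma)=O(\epsilon^{1/2})$. The Lorentzian has weight $1-O(\epsilon)$ on the interval, and the total weight of $dS$ is $1+O(\epsilon^2)$ by Eq.~(\ref{sum}). So only a weight $O(\epsilon^{1/2})$ lies outside. This completes the proof of Eq.~(\ref{lor}).

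\subsection{Closed forms and the threshold}

For $m_1=m_2=m$, let $mc_\pm^2$ be the eigenvalues of the matrix $\sqrt{n_j(0)n_k(0)}\,G_{jk}$. Let $\beta_\pm$ be the components of the vector $\lambda_j\sqrt{n_j(0)}$ along its orthonormal eigenvectors. Then $\chi=\sum_\pm4m\beta_\pm^2k^2/(k^4+4m^2c_\pm^2k^2-4m^2\omega^2)$. Partial fractions in Eq.~(\ref{main}) give
\begin{gather}
\Omega-i\Gamma=2+\sum_\pm\beta_\pm^2\,\mathcal F(c_\pm),\\
\frac{\mathcal F(c)}m=(4+2m^2c^2)\,\mathcal I(2mc)-\frac1{\sqrt{2\pi}}+\frac{\kappa_c^4\,\mathcal I(\kappa_c)-k_c^4\,\mathcal I(-ik_c)}{2(\kappa_c^2+k_c^2)} .
\end{gather}
Here $k_c>0$ solves $c^2k_c^2+k_c^4/4m^2=4$, $\kappa_c=4m/k_c$, and
\[
\mathcal I(\kappa)=\int\frac{dk}{2\pi}\frac{k^2e^{-k^2/2}}{k^2+\kappa^2}=\frac1{\sqrt{2\pi}}-\frac\kappa2e^{\kappa^2/2}\,{\rm erfc}\frac\kappa{\sqrt2}
\]
for ${\rm Re}\,\kappa>0$, continued to the imaginary axis. In particular,
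\begin{equation}
-{\rm Im}\,\mathcal F(c)=\frac{mk_c^7e^{-k_c^2/2}}{4(k_c^4+16m^2)}\longrightarrow
\begin{cases}2/(mc^7),&c\to\infty,\\ m^{5/2}e^{-2m},&c\to0.\end{cases}
\end{equation}

When both sound velocities are large, ${\rm Re}\,\mathcal F\simeq1/(4\sqrt{2\pi}\,mc^2)$, so that
\[
\Omega\simeq2+\frac{\lambda\cdot G^{-1}\lambda}{4\sqrt{2\pi}} .
\]
This is the first-order Gaussian result for the self-focusing equation used in Refs.~\cite{THJ,BGSK}. It contains the factor $\Delta/(\Delta-1)$. The divergence is an artifact of the TF approximation, since $\mathcal F(0)$ is finite. The law $c^{-7}$ also shows that, for comparable $\beta_\pm$, the \emph{lower} branch dominates the damping.

Equations~(\ref{chi}) and (\ref{main}) show that $(z-2)/\epsilon^2$ is a continuous function of $(n(0),\theta)$, up to $n_j(0)=0$ and $\theta=1$. For the static term this follows by dominated convergence, and for the dynamic term from the continuity of $Z_0$. Whenever $h\neq0$, we may therefore insert Eq.~(\ref{ystar}) with an error $o(\epsilon^2)$.

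For a symmetric mixture with $\lambda_s\ne0$ this gives, uniformly in $\Delta>1$,
\begin{equation}\label{cross}
\Omega-i\Gamma=2+2\bar n\Big[(\lambda_d+P\lambda_s)^2\mathcal F(c_d)+\lambda_s^2(1-P^2)\mathcal F(c_s)\Big]+o(\epsilon^2),
\end{equation}
with $P$ from Eq.~(\ref{P}). Indeed, the bracket is the exact diagonalization both for $P=0$ and for $\theta=1$. If $c_s\ge\epsilon^{1/2}$ then $P=O(\epsilon^{1/2})$, and otherwise $1-\theta=O(\epsilon)$.

For repulsive impurities in a TF bath ($c_d\gg1$), Eq.~(\ref{cross}) has three regimes as $\Delta$ decreases.
\begin{itemize}
\item While $c_s$ is large, the damping by spin waves grows like $c_s^{-7}$.
\item For $|\lambda_s|\ll c_s\ll1$ it saturates at $2\bar n\lambda_s^2m^{5/2}e^{-2m}$.
\item For $c_s\lesssim|\lambda_s|$ it is suppressed by the factor $1-P^2=c_s^2/(c_s^2+\lambda_s^2)$, because the more strongly repelled species has left the region of the impurities.
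\end{itemize}
As $\Delta\to1$, only $z-2=2\bar n\min(\lambda_1,\lambda_2)^2\mathcal F(c_d)+o(\epsilon^2)$ remains. This is the result for a single BEC of density $2\bar n$. The golden rule with undisturbed densities corresponds to $P=0$, and misses this collapse at leading order. The limits $\epsilon\to0$ and $\Delta\to1$ do not commute.

\section{Dynamics of the impurity width}\label{dyn}

Equations~(\ref{width}) and (\ref{lor}) give, to first order in $s$ and for all $t>0$ and $\Delta>1$,
\begin{equation}
\frac{d^2\sigma^2}{dt^2}=-s\big[e^{-\Gamma t}\cos\Omega t+O(\epsilon^{1/2})\big].
\end{equation}
The width itself is also sensitive to very slow spin motion. We control it for $\Delta-1\ge\epsilon^3$, a range that contains the crossover at $\Delta-1\sim\epsilon^2$.

Put $b_j=u_jf_j$. The bath part of the form $\langle f,L_+f\rangle$ is
\[
\mathcal Q=\int\Big[\sum_j\frac{(f_j'-f_ju_j'/u_j)^2}{2m_j}+2b\cdot Gb\Big]dx .
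\]
We have $b_j'=u_j(f_j'-f_ju_j'/u_j)+2b_ju_j'/u_j$ and $G\gtrsim1-\theta$. So Eq.~(\ref{b3}) gives $\|b'\|_2^2\lesssim[1+\epsilon^2/(1-\theta)]\mathcal Q\lesssim\mathcal Q/\epsilon$. Because $f_I\perp\psi$, the coupling term satisfies
\[
\Big|4\int\lambda\cdot[b(x)-b(0)]\,\psi f_I\Big|\lesssim\epsilon\|b'\|_2\|f_I\|_2\lesssim\sqrt{\epsilon\mathcal Q}\,\|f_I\|_2 .
\]
It is therefore at most $\mathcal Q+C\epsilon\|f_I\|_2^2$, and $\langle f,L_+f\rangle\ge(1-C\epsilon)\langle f_I,L_If_I\rangle$. Consequently
\[
\int\frac{dS}{\nu^2}=\sup_\zeta\big[2\langle\xi,\zeta\rangle-\langle\zeta,A\zeta\rangle\big]\le\frac{\langle F_I,L_I^{-1}F_I\rangle}{1-C\epsilon}=\frac14+O(\epsilon).
\]
By Eq.~(\ref{lor}), the interval $|\nu-2|<\epsilon$ already contributes $1/4+O(\epsilon^{1/2})$. The remaining frequencies contribute $O(\epsilon^{1/2})$, and Eq.~(\ref{width}) becomes
\begin{equation}
\sigma^2(t)-\sigma^2(0)=-\frac s4\big[1-e^{-\Gamma t}\cos\Omega t+O(\epsilon^{1/2})\big]
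\end{equation}
for all $t\ge0$. The damped oscillation that was found numerically in Refs.~\cite{THJ,BGSK} is thus derived, in linear response, with explicit frequency and rate.

\section{Conclusions}\label{con}

We have determined the breathing frequency, damping rate and line shape of weakly coupled impurities in a homogeneous 1D Bose-Bose mixture. The result holds for arbitrary masses and healing lengths, and its error is uniform up to the miscibility threshold. The mode responds to a uniform mixture with the local densities of Eq.~(\ref{ystar}). In a symmetric mixture these differ from the bulk densities once $\hbar c_s\lesssim N_I|g_{I1}-g_{I2}|$ in physical units. The frequency shift then stays finite, and the damping by spin waves is switched off. A damping rate that rises and then falls as $g_{12}$ is tuned towards the threshold would be a direct signature of this local demixing.

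The results concern the GP equations in linear response, and do not include quantum or thermal fluctuations. At strong coupling, which includes the parameter sets simulated in Ref.~\cite{BGSK}, we have shown only the absence of oscillatory instabilities and the boundedness of the mean-square frequency. The line shape in that regime remains open. So does the case of a trapped mixture, where emitted phonons return to the impurities.

\end{document}
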